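\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rin}{\mathcal{R}^i}
\newcommand{\Rex}{\mathcal{R}^e}
\newcommand{\eps}{\varepsilon}

\title[A first-contact proof of anti-symmetrization]{A first-contact proof of anti-symmetrization\\ in parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossi proved that, for linear and Fisher-KPP equations with time-dependent reaction, a solution issued from two distant bumps does not become spherical. We give a short proof under the same hypotheses. Its main step is to push one explicit barrier faster than the solution can spread, and to look at the first point of contact. We also derive Rossi's symmetrization estimate directly from the reflection principle, with the constant $\pi$ replaced by $2$.
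\end{abstract}

\maketitle

\section{Introduction}

This note is about the large-time shape of solutions to
\begin{equation}\label{eq}
\partial_t u=\Delta u+f(t,u),\qquad t>0,\ x\in\R^N,
\end{equation}
with compactly supported initial datum $u_0$. Jones \cite{Jones} showed that the normal lines to the level sets meet the convex hull of the support of $u_0$. Rossi \cite{Rossi} deduced that, when the solution invades the space, the boundary of
\[
\U_\theta(t):=\{x\in\R^N : u(t,x)>\theta\}
\]
eventually lies in an annulus of fixed thickness. He then asked whether this thickness tends to $0$ if the centre of the annulus may be chosen freely. Let $\Rin_\theta(t)$ be the supremum of the radii of the balls contained in $\U_\theta(t)$, and $\Rex_\theta(t)$ the infimum of the radii of the balls containing it.

\begin{definition}[\cite{Rossi}]\label{def}
A solution $u$ is \emph{asymptotically spherical} if at least one of the following holds as $t\to+\infty$:
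\begin{enumerate}
\item[(i)] $\Rex_\theta(t)-\Rin_\theta(t)\to0$ for every $\theta\in(0,1)$;
\item[(ii)] $u(t,x)-\phi(t,|x-\Gamma(t)|)\to0$ uniformly in $x$, for some functions $\phi:[0,+\infty)^2\to\R$ and $\Gamma:[0,+\infty)\to\R^N$.
\end{enumerate}
\end{definition}

For bistable equations, non-spherical solutions were found by Yagisita \cite{Yagisita} and Roussier \cite{Roussier}. The main theorem of \cite{Rossi} produces them for linear and KPP equations, from any two bumps placed far apart. Finer results have since been obtained for $f=u(1-u)$: convergence to a front with a direction-dependent shift \cite{RRR}, and eventual convexity of the level sets \cite{LZ}. They rely on sharp asymptotics for that autonomous equation and do not cover the class \eqref{KPP} below.

The proof in \cite{Rossi} has several layers. Jones' theorem gives the annulus estimate, which attaches a radius to each level set. An invasion theorem from \cite{AW} and a recursion in time compare the radii of two levels of one solution. A further theorem compares the radii of two different solutions. The two-bump construction comes last.

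We keep the geometric idea of that construction: the level sets are longer along the line joining the bumps than across it. We also keep Rossi's use of sums of translates as supersolutions. The preparatory layers are replaced by one first-contact argument (Proposition~\ref{steep}), applied to one radially nonincreasing solution. Neither Jones' theorem, nor the annulus estimate, nor any invasion theorem is used. The only outside tools are the comparison principle and the positivity of nontrivial solutions.

\subsection{Assumptions and main results}

The setting is that of \cite{Rossi}. We take $N\ge2$; this, like the uniformity in (ii), is implicit in the statements of \cite{Rossi} and is used in its proofs. The function $f(t,z)$ is H\"older continuous in $t$, is $L$-Lipschitz in $z$ for every $t$, and vanishes at $z=0$. (We only use the bound $f(t,z)\le Lz$ and the Lipschitz property on bounded ranges of $z$, so $z(1-z)$ is admissible.) Initial data are continuous, nonnegative and compactly supported. Solutions are classical and bounded on bounded time intervals. We write $B_r(a)$ for the open ball of centre $a$ and radius $r$, and $B_r:=B_r(0)$.

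The symmetrization theorem needs no structural condition on $f$. It is proved in \cite{Rossi} with $\pi\delta$ in place of $2\delta$.

\begin{theorem}\label{sym}
Let $u$ solve \eqref{eq} with $u_0$ supported in $B_\delta$. Suppose that, for some $Z\in(0,+\infty]$,
\begin{equation}\label{invasion}
\liminf_{t\to+\infty}\ \min_{|x|\le R}u(t,x)\ge Z\qquad\text{for all }R>0.
\end{equation}
Then, for $\theta\in(0,Z)$ and all large $t$, the set $\U_\theta(t)$ is star-shaped about the origin, and there is $r_\theta(t)>0$ such that
\[
B_{r_\theta(t)}\subset\U_\theta(t)\subset B_{r_\theta(t)+2\delta}.
\]
In particular, $0\le\Rex_\theta(t)-\Rin_\theta(t)\le2\delta$.
\end{theorem}

For the main theorem we assume that, for some $Z>0$,
\begin{equation}\label{KPP}
\begin{cases}
\inf_{t>0}f(t,z)>0 & \text{for every }z\in(0,Z),\\[2pt]
z\mapsto f(t,z)/z\ \text{ is nonincreasing on }(0,+\infty) & \text{for every }t>0.
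\end{cases}
\end{equation}

\begin{theorem}[Rossi \cite{Rossi}]\label{anti}
Assume \eqref{KPP}, and let $u_1,u_2\not\equiv0$ be continuous, nonnegative and compactly supported. If $|\xi|$ is large enough, the solution $u$ of \eqref{eq} with
\[
u_0(x)=u_1(x)+u_2(x+\xi)
\]
is not asymptotically spherical.
\end{theorem}

\section{The symmetrization estimate}

We begin with two standard consequences of the comparison principle. The first is a decay bound. Let $A:=\max_x u_0(x)e^{|x|}$. For each unit vector $\nu$, the function $Ae^{(L+1)t-x\cdot\nu}$ solves $\partial_tv=\Delta v+Lv$ and lies above $u_0$ at $t=0$. Since $f(t,z)\le Lz$, it lies above $u$, and therefore
\begin{equation}\label{decay}
u(t,x)\le Ae^{(L+1)t-|x|}.
\end{equation}
The second is Aleksandrov's reflection principle, which is also the basis of \cite{Jones}.

\begin{lemma}\label{reflection}
Let $u$ solve \eqref{eq}, let $x\ne y$, and set $H:=\{z:|z-x|<|z-y|\}$. Then $u(t,x)\ge u(t,y)$ for all $t\ge0$ in each of the following cases:
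\begin{enumerate}
\item[(a)] $u_0$ vanishes outside $H$;
\item[(b)] $u_0$ is radial and radially nonincreasing, and $|x|\le|y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the reflection in $\partial H$. We have $u_0(z)\ge u_0(\sigma z)$ for $z\in H$: in case (a) the right-hand side is $0$, and in case (b) we have $0\in\overline H$, so that $|z|\le|\sigma z|$. The functions $u(t,z)$ and $u(t,\sigma z)$ both solve \eqref{eq} and agree on $\partial H$. Hence they stay ordered in $H$. Take $z=x$.
\end{proof}

The passage from case (a) to a gap of $2\delta$ is familiar in nonlinear diffusion; see Aronson and Caffarelli \cite{AC}, or \cite[Lemma 5.3]{PV}.

\begin{proof}[Proof of Theorem \ref{sym}]
If $|x|<|y|$, the origin lies in $H$, at distance $\frac{|y|^2-|x|^2}{2|y-x|}$ from $\partial H$. This distance is at least $(|y|-|x|)/2$, and it equals $(|y|+|x|)/2$ if $y=sx$ with $s>1$. By Lemma~\ref{reflection}(a),
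\begin{align}
u(t,y)&\le u(t,x)&&\text{if }|y|\ge|x|+2\delta,\label{gap}\\
u(t,sx)&\le u(t,x)&&\text{if }|x|\ge\delta,\ s>1.\label{ray}
\end{align}
For large $t$, \eqref{invasion} gives $B_\delta\subset\U_\theta(t)$, and then \eqref{ray} shows that $\U_\theta(t)$ is star-shaped. This set is open, and it is bounded by \eqref{decay}. Let $x$ be a point of least norm in its complement, and put $r_\theta(t):=|x|$. The first inclusion is clear, and the second follows from \eqref{gap}.
\end{proof}

\begin{remark}
The constant $2$ in the inclusions is optimal. Indeed, a small bump that is radially nonincreasing about a point $a\in B_\delta$ produces upper level sets that are balls centred at $a$, and $|a|$ can be arbitrarily close to $\delta$.
\end{remark}

\section{Solutions that are not asymptotically spherical}

The heart of the matter is that a solution drops from one level to another within a bounded distance, at arbitrarily large times.

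\begin{proposition}\label{steep}
Assume \eqref{KPP} and let $0<\eps<\theta<Z$. There is $K>0$ with the following property. For any solution $w\not\equiv0$ of \eqref{eq}, there are arbitrarily large times $t$ at which one can find $p,q\in\R^N$ with
\[
w(t,p)>\theta,\qquad w(t,q)<\eps,\qquad |p-q|\le K.
\]
\end{proposition}

This takes the place of Theorems 3.1 and 3.3 in the arXiv version of \cite{Rossi}. The first of those also covers other classes of $f$, which are not needed here. The underlying principle, that a flat front would move too fast, comes from \cite{Rossi} and reappears in \cite{HR}. Growing or moving subsolutions with compact support are classical tools for proving invasion \cite{AW}. Our barrier first grows in place, and then moves too fast to be a subsolution. It therefore has to touch $w$, and the equation forces the contact to occur near its foot.

\begin{proof}
By \eqref{KPP}, the number $m:=\inf_{t>0}f(t,\theta)/(2\theta)$ is positive and
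\[
f(t,z)\ge2mz\qquad\text{for }t>0,\ 0\le z\le\theta.
\]
Set $c:=L+2$ and fix $k>0$ so small that $Nk^2<m$ and $ck\theta\le m\eps$. On the cube $Q:=[-\frac{\pi}{2k},\frac{\pi}{2k}]^N$, the function $h(x):=\prod_{i=1}^N\cos(kx_i)$ satisfies
\[
0\le h\le h(0)=1,\qquad h|_{\partial Q}=0,\qquad \Delta h=-Nk^2h,\qquad |\partial_{x_1}h|\le k.
\]
Given $\tau>1$, define, for $t\ge1$ and $x\in\gamma(t)+Q$,
\[
\psi(t,x):=\theta\,e^{-m(\tau-t)^+}\,h(x-\gamma(t)),\qquad\text{where }\gamma(t):=c\,(t-\tau)^+e_1.
\]

Recall that $w>0$ for $t>0$. Hence $\psi(1,\cdot)<w(1,\cdot)$ on $Q$ for every large $\tau$. This order cannot last forever: for $t\ge\tau$ we have $\psi(t,\gamma(t))=\theta$, whereas $w(t,\gamma(t))\le Ae^{c\tau-t}$ by \eqref{decay}. Let $t>1$ be the first time at which $\psi$ touches $w$, and let $q$ be any point of contact. Since $w>0$, the point $q$ is interior to $\gamma(t)+Q$. Writing $\partial_t^-$ for the left derivative, we obtain at $(t,q)$
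\begin{equation}\label{contact}
\partial_t^-\psi\ \ge\ \partial_tw\ =\ \Delta w+f(t,w)\ \ge\ \Delta\psi+2m\psi\ >\ m\psi.
\end{equation}
Up to and including time $\tau$ we have $\partial_t^-\psi=m\psi$, so \eqref{contact} forces $t>\tau$. After time $\tau$ we have $\partial_t\psi\le ck\theta\le m\eps$, so \eqref{contact} gives $w(t,q)=\psi(t,q)<\eps$.

In particular, the centre $p:=\gamma(t)$, where $\psi=\theta$, is not a point of contact. Thus $w(t,p)>\theta$. Finally, $|p-q|\le K:=\pi\sqrt N/(2k)$, and $\tau$ can be taken as large as we please.
\end{proof}

\subsection{The two-bump construction}

We now trap $u$ between translates of a single radial solution.

\begin{proof}[Proof of Theorem \ref{anti}]
Choose $a_i$ with $u_i(a_i)>0$, and then $\beta>0$ so small that $b(x):=(\beta-|x|)^+$ satisfies $b(\cdot-a_i)\le u_i$ for $i=1,2$. Since $b\ge\beta/2$ on $B_{\beta/2}$, compactness provides points $y_1,\dots,y_n$, with repetitions allowed, such that $u_1,u_2\le\sum_j b(\cdot-y_j)$. Let $d$ be the largest of the numbers $|a_i|$, $|y_j|$, and let $w$ be the solution with initial datum $b$.

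A finite sum of nonnegative solutions is a supersolution. Indeed, if $z=\sum z_j$ with $z_j>0$, then $f(t,z)=\sum z_j\,f(t,z)/z\le\sum f(t,z_j)$ by \eqref{KPP}. The comparison principle therefore gives
\begin{align}
u(t,x)&\ge\max\{w(t,x-a_1),\,w(t,x+\xi-a_2)\},\label{lower}\\
u(t,x)&\le\sum_{j=1}^n\big(w(t,x-y_j)+w(t,x+\xi-y_j)\big).\label{upper}
\end{align}

Fix $\theta\in(0,Z)$ with $\theta<1$, and apply Proposition~\ref{steep} to $w$ with $\eps:=\theta/(4n)$. The constants $d$ and $K$ do not depend on $\xi$. We claim that the conclusion holds as soon as $|\xi|>2K+4d$.

Let $t$ be one of the times given by the proposition, and put $r:=|p|$. By Lemma~\ref{reflection}(b),
\[
w(t,x)>\theta\ \text{ for }|x|\le r,\qquad w(t,x)<\eps\ \text{ for }|x|\ge r+K.
\]
By \eqref{lower}, the set $\U_\theta(t)$ contains the closed balls of radius $r$ about $a_1$ and $a_2-\xi$. Consequently,
\begin{equation}\label{long}
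\U_\theta(t)\ \text{ contains two points at distance at least }\ 2r+|\xi|-2d.
\end{equation}
Next, let $\eta$ be a unit vector orthogonal to $\xi$. If $|x\cdot\eta|\ge r+K+d$, each of the $2n$ terms in \eqref{upper} is less than $\eps$. Hence
\begin{equation}\label{thin}
u(t,x)<\theta/2\qquad\text{whenever }|x\cdot\eta|\ge r+K+d.
\end{equation}

From \eqref{long} and \eqref{thin} we read off $\Rex_\theta(t)\ge r+|\xi|/2-d$ and $\Rin_\theta(t)\le r+K+d$. Thus
\[
\Rex_\theta(t)-\Rin_\theta(t)\ge|\xi|/2-K-2d>0
\]
at arbitrarily large times, and property (i) of Definition~\ref{def} fails.

Now let $\phi$ and $\Gamma$ be arbitrary. By \eqref{long}, there is $x\in\U_\theta(t)$ with
\[
\rho:=|x-\Gamma(t)|\ge r+|\xi|/2-d>r+K+d.
\]
By \eqref{thin}, $u(t,\cdot)<\theta/2$ at one of the two points $\Gamma(t)\pm\rho\eta$. So $u(t,\cdot)$ varies by more than $\theta/2$ on the sphere $\partial B_\rho(\Gamma(t))$, where $\phi(t,|\cdot-\Gamma(t)|)$ is constant. It follows that
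\[
\sup_{y\in\R^N}\big|u(t,y)-\phi(t,|y-\Gamma(t)|)\big|\ge\theta/4
\]
at arbitrarily large times, and property (ii) fails as well.
\end{proof}

\end{document}
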